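\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\begin{document}

\title{Elliptic solutions of all orders in the non--integrable H\'enon -- Heiles model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fourth--order equation associated with the H\'enon -- Heiles system is studied in the non--integrable cases. For every $\sigma\neq 0,-4/3,-16/5$ all its meromorphic solutions are found explicitly, with no restriction on the number of poles. The elliptic ones have order two, six or eight. The solution of order eight is new. It exists only for $\sigma=-13/3$ and is unique up to translation and scaling. For $\sigma=-4/3$ and $\sigma=-16/5$ the same list contains all solutions with zero residues, and new eighth--order elliptic solutions with non--zero residues are constructed.
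\end{abstract}

\noindent\textit{Keywords:} H\'enon -- Heiles system, elliptic solutions, meromorphic solutions, Fuchs indices

\section{Introduction}

H\'enon and Heiles \cite{HH} proposed their Hamiltonian as a simple model of stellar orbits in an axially symmetric galaxy. We take it in the generalized form
\begin{equation}\label{Ham}
H=\frac12\left(x'^2+y'^2+\alpha_1x^2+\alpha_2y^2\right)+x^2y-\frac{\sigma}{3}y^3+\frac{\mu}{2x^2},\qquad \sigma\neq0,
\end{equation}
where primes denote derivatives in the complex time $t$. For any $\mu$, elimination of $x$ from the equations of motion gives
\begin{equation}\label{Y}
\begin{gathered}
y''''-2(\sigma-4)yy''-2(\sigma+1)y'^2-\frac{20}{3}\sigma y^3+(4\alpha_1+\alpha_2)y''\\
+(6\alpha_2-4\sigma\alpha_1)y^2+4\alpha_1\alpha_2y+4H=0 .
\end{gathered}
\end{equation}
There are three integrable cases, in which the general solution is known \cite{CTW,Fordy,CMV}:
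\begin{equation}\label{Int}
\sigma=-1,\ \alpha_2=\alpha_1;\qquad \sigma=-6;\qquad \sigma=-16,\ \alpha_2=16\alpha_1 .
\end{equation}
All other complex values of the parameters are called non--integrable below.

Several elliptic solutions are known in the non--integrable cases. Those of order two are given in \cite{Vernov,DK}. Timoshkova and Vernov \cite{Tim,VT} found solutions of order four for $\sigma=-4/3$ and $\sigma=-16/5$. The closest work to ours is that of Demina and Kudryashov \cite{DK}, who classified the elliptic solutions of \eqref{Y} up to order six and discovered a sixth--order family for general $\sigma$. They did not treat higher orders, and they left simply periodic solutions as an open problem.

The general methods \cite{Er,DK11,CMNW} cover all orders when an equation has finitely many Laurent series. A free coefficient can sometimes be fixed by a first integral \cite{CMNW}. For equation \eqref{Y} this is not enough, because additional positive integer Fuchs indices appear for infinitely many values of $\sigma$.

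In this article we remove the restriction on the order. For non--integrable parameters with $\sigma\neq-4/3,-16/5$ we list all meromorphic solutions of \eqref{Y}, whether elliptic, simply periodic or rational. The list consists of the known solutions of orders two and six, their degenerations, and one new solution of order eight. Thus eight is the sharp bound for the order, and six is the sharp bound when $\alpha_1,\alpha_2$ are real. For $\sigma=-4/3,-16/5$ our classification is not complete: it covers only solutions with zero residues. For these two values we also find solutions of order eight with non--zero residues, which exist for real parameters too.

Section \ref{S2} contains the statements and the method, and section \ref{S3} the local analysis. In section \ref{S4} we obtain the second--order solutions and determine the form of all the others. These are found in sections \ref{S5} and \ref{S6}. Section \ref{S7} deals with non--zero residues.

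\section{Method applied}\label{S2}

Introduce the notation
\begin{equation}\label{Var}
u=\frac{\alpha_2}{\sigma}-2y,\quad \kappa=-\frac\sigma2,\quad \lambda=-\alpha_1-\frac{\alpha_2}{\sigma},\quad \gamma=-\frac{\alpha_2^2}{2\sigma},\quad h=8H-\frac{2\alpha_2^3}{3\sigma^2},
\end{equation}
and $N=6/\kappa$. Equation \eqref{Y} becomes
\begin{equation}\label{E}
\cE:=F''-4(u+\lambda)F+u'^2-\frac23\kappa u^3+2\gamma u=h,\qquad F:=u''-\kappa u^2+\gamma .
\end{equation}
The parameters are non--integrable when $\kappa\neq3$ and, if $\kappa=1/2$ or $\kappa=8$, also $\lambda\neq0$. For any function $u$ we have the identities
\begin{equation}\label{Id}
\cE'=F'''-4(u+\lambda)F'-2u'F,\qquad M'=2F\cE',
\end{equation}
where $M:=2FF''-F'^2-4(u+\lambda)F^2$. So $M$ is a first integral. In terms of \eqref{Ham}, $F=2x^2$ and $M=16\mu$. The scaling $u(t)\mapsto\varepsilon^2u(\varepsilon t)$ multiplies $\lambda,\gamma,h$ by $\varepsilon^2,\varepsilon^4,\varepsilon^6$.

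By $\wp$ we denote the Weierstrass function, $\wp'^2=4\wp^3-g_2\wp-g_3$, and we allow it to degenerate. For $\kappa\neq1/2$ we put
\[
\nu=\frac{\lambda}{2\kappa-1},\qquad U=(1-\kappa)\nu .
\]

\begin{theorem}\label{T1}
Let the parameters be non--integrable and let $u$ be a non--constant solution of \eqref{E}, meromorphic in $\mathbb C$. If $\kappa=2/3$ or $\kappa=8/5$, assume that all residues of $u$ vanish. Then, up to a translation of $t$, one of the following holds.

\noindent{\rm (I)} $u=N\wp$, where $g_2=\kappa\gamma/3$ and $g_3=-\kappa^2h/36$.

\noindent{\rm (II)} $\kappa\neq1/2,1$ and $u=6\wp+U$, where
\[
\begin{gathered}
3(2-3\kappa)g_2+\gamma=\kappa(1-\kappa)(1+3\kappa)\nu^2,\\
36(2\kappa-3)g_3+U\left(42\kappa g_2-16\kappa^3\nu^2-\tfrac23\kappa U^2+2\gamma\right)=h .
\end{gathered}
\]
{\rm (III)} $\kappa\neq1/2,1$ and, for some $d\neq0$,
\[
\begin{gathered}
u=6\wp+U+\frac{432d^2}{\wp-(\kappa-2)d}-\frac{2592d^3}{(\wp-(\kappa-2)d)^2},\\
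g_2=12(\kappa^2-16\kappa+4)d^2,\qquad g_3=-8(\kappa^3-24\kappa^2-6\kappa-8)d^3,\\
\nu=\frac{6(\kappa-8)}{\kappa}d,\qquad \gamma=\frac{36}{\kappa}(181\kappa^2-136\kappa+64)d^2,\\
h=\frac{288}{\kappa^2}(1891\kappa^3-1284\kappa^2+1632\kappa-512)d^3 .
\end{gathered}
\]
{\rm (IV)} $\kappa=13/6$ and, for some $d\neq0$,
\[
\begin{gathered}
u+\lambda=d\left(36z^2+36z-7+\frac{18}{z}-\frac{54}{z^2}\right),\\
z'^2=d\,(13z^4+26z^3-7z^2+6z-9),\qquad z\neq{\rm const},\\
\lambda=\frac{110}{13}d,\qquad \gamma=-\frac{88089}{26}d^2,\qquad h=-\frac{19009194}{169}d^3 .
\end{gathered}
\]
Conversely, all these functions solve \eqref{E}. Solution {\rm (IV)} is elliptic of order eight.
\end{theorem}

Families (I) and (II) are known \cite{Vernov,DK}, and (III) is the sixth--order family of \cite{DK} in a rational parametrization. Solution (IV) and the completeness of the list are new, as is the next result.

\begin{theorem}\label{T2}
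Let $\lambda=h=0$ and take either row of the table
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
\kappa&\beta&\text{equation for }\theta&b&\gamma\\ \hline
\frac23&6&35\theta^2-124\theta+116=0&\frac57(3\theta-8)&\frac{27}{40}b(52-23\theta)\\
\frac85&\frac{15}4&10\theta^2-34\theta+31=0&\frac58(2\theta-5)&\frac{693}{320}b(19-6\theta)
\end{array}
\]
Let $z$ be a non--constant solution of $z'^2=(z^2+\frac b4)(z^2+\theta z-\frac b4)$. Then
\begin{equation}\label{Lem}
u=\beta\left(z+\frac{b}{4z}\right)\left(z-\frac{b}{4z}+1\right)
\end{equation}
is an eighth--order elliptic solution of \eqref{E} with non--zero residues. Moreover, if $\lambda,\gamma,h$ are allowed to vary, then for each of these two $\kappa$ there are uncountably many such solutions, pairwise inequivalent under translations and scalings.
\end{theorem}

The proof of Theorem \ref{T1} has three steps.

\textit{Step 1.} There are two types of poles. We find two differential polynomials, each of which has poles only at the poles of one type and vanishes at those of the other. They depend only on the first terms of the Laurent series, so high Fuchs indices do not affect them. Auxiliary functions were used to bypass resonances in this way by Halburd and Wang \cite{HW}.

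\textit{Step 2.} Counting zeros and poles shows that each type controls the other. Outside a few values of $\kappa$, at least one type has finitely many Laurent series. Eremenko's argument \cite{Er} then shows that $u$ is elliptic or degenerate elliptic.

\textit{Step 3.} Parity and an exact count of zeros leave two configurations of poles, and we solve both.

We use the standard notation of Nevanlinna theory \cite{Laine}, with $\cN$ for counting functions. By $S(r)$ we denote a quantity that is $o(T(r,u))$ as $r\to\infty$ outside a set of finite measure.

\begin{lemma}\label{L1}
Let $u$ be a non--constant meromorphic solution of \eqref{E}, and let $W\not\equiv0$ be a differential polynomial in $u$ with constant coefficients. Then
\[
T(r,u)=\cN(r,u)+S(r),\qquad \cN(r,1/W)\le\cN(r,W)+S(r).
\]
\end{lemma}

\begin{proof}
The only term of degree three in \eqref{E} is $\frac{10}{3}\kappa u^3$. So $u^2\cdot u$ equals a differential polynomial of degree two. If $u$ is transcendental, Clunie's lemma gives $m(r,u)=S(r)$, and the lemma on the logarithmic derivative gives $m(r,W)=S(r)$. If $u$ is rational, it is finite at infinity, since otherwise nothing cancels the cubic term. Then $m(r,u)$ and $m(r,W)$ are bounded. In both cases the first main theorem completes the proof.
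\end{proof}

\section{Local singularity analysis}\label{S3}

In sections \ref{S3} -- \ref{S6} the function $u$ satisfies the hypotheses of Theorem \ref{T1}. The dominant balance shows that all its poles are double. Placing a pole at $t=0$, we have either $u\sim6t^{-2}$ (first type) or $u\sim Nt^{-2}$ (second type). For $\kappa=1$ the types coincide, and we count all poles as being of the second type.

We say that the coefficient of $t^{j-2}$ has index $j$. It enters the coefficient of $t^{j-6}$ in \eqref{E} linearly, with the factor
\begin{equation}\label{Fuchs}
\begin{aligned}
&(j+1)(j-10)J(j),&& J(j)=j^2-5j+12-12\kappa &&\text{(first type)},\\
&(j+1)(j-5)\left((j-5)^2-q^2\right),&& q^2=1+4N &&\text{(second type)}.
\end{aligned}
\end{equation}
These are the Fuchs indices of \cite{CTW,DK}. The index $j=1$ occurs only for $\kappa=2/3$ and $\kappa=8/5$. Hence all residues of $u$ vanish.

Write $F=\sum F_kt^k$ and $u+\lambda=\sum v_lt^l$. By \eqref{Id}, the equation $\cE'=0$ reads
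\begin{equation}\label{Rec}
k(k-1)(k-2)F_k=\sum_{i+l=k-2}(4i+2l)F_iv_l .
\end{equation}

\begin{lemma}\label{L2}
{\rm (a)} Poles of the first type do not occur for $\kappa=1/2$. At such a pole
\begin{gather}
u=6t^{-2}+U+U_2t^2+U_4t^4+U_5t^5+\ldots,\label{Ser1}\\
10(2-3\kappa)U_2+\gamma=\kappa(1-\kappa)(1+3\kappa)\nu^2,\label{C4}\\
h=168(2\kappa-3)U_4+U\left(140\kappa U_2-16\kappa^3\nu^2-\tfrac23\kappa U^2+2\gamma\right).\label{C6}
\end{gather}
Conversely, if an even series \eqref{Ser1} satisfies \eqref{C4} and \eqref{C6}, then $\cE$ is regular at $t=0$ and equals $h$ there.

\noindent{\rm (b)} If two series of the first type with the same $\lambda,\gamma,h,M$ differ, then the first index at which they differ is a zero of $J$. This applies in particular to $u(t)$ and $u(-t)$.
\end{lemma}

\begin{proof}
(b) By \eqref{Fuchs} we only have to examine $j=10$. Changing the coefficient of $t^8$ by $\delta$ changes $F_6$ by $(56-12\kappa)\delta$. It therefore changes the constant term of $M$ by $3168(1-\kappa)J(10)\delta$. So $J(10)=0$.

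(a) Let $U_l$ be the coefficient of $t^l$ in $u$. We have $F_{-4}=36(1-\kappa)$ and $F_{-2}=-12\kappa U_0$. For $k=-2$ relation \eqref{Rec} gives $3F_{-2}=-v_0F_{-4}$, that is, $(2\kappa-1)U_0=(1-\kappa)\lambda$. For $\kappa=1/2$ this contradicts $\lambda\neq0$. Hence $U_0=U$ and $v_0=\kappa\nu$. Since $J(3)J(5)\neq0$, part (b) gives $U_1=U_3=0$.

For $k=0$ relation \eqref{Rec} gives $F_0=(1-\kappa)(4v_0^2-18U_2)$. By definition $F_0=(2-12\kappa)U_2-\kappa U^2+\gamma$, and \eqref{C4} follows. The constant term of $\cE$ is
\[
-22F_2-4(v_0F_0+U_2F_{-2}+U_4F_{-4})-96U_4-\tfrac23\kappa(108U_4+36UU_2+U^3)+2\gamma U,
\]
where $F_2=12(1-\kappa)U_4-2\kappa UU_2$. This is \eqref{C6}. For an even series, the relations with $k=-2$ and $k=0$ are the only conditions for $\cE$ to be regular, which proves the converse.
\end{proof}

\begin{lemma}\label{L3}
Let $F\not\equiv0$ and let $t=0$ be a pole of the second type.

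\noindent{\rm (a)} $F$ vanishes at $t=0$. The order $k$ of this zero is $1$, or else $k\geq3$ and $\kappa=24/(k(k-2))$. Moreover,
\begin{equation}\label{Ser2}
u=Nt^{-2}+\frac{\gamma}{10}t^2+u_3t^3+\ldots
\end{equation}
Conversely, $\cE$ is regular at $t=0$ for any series \eqref{Ser2}.

\noindent{\rm (b)} If $\kappa=8$, then $k=3$. If $k=1$, then $F''/F$ takes the value $12\lambda/(3-4N)$ at $t=0$.

\noindent{\rm (c)} If $q$ is not an integer, then $k=1$. In this case there are at most two series of the second type with the given $M$, and they are exchanged by $t\mapsto-t$.
\end{lemma}

\begin{proof}
Let $u_l$ be the coefficient of $t^l$ in $u$. Since $u_{-1}=0$, we have $F=O(t^{-2})$ and $F_{-2}=-12u_0$. If $F_kt^k$ is the leading term, \eqref{Rec} gives $(k-1)(k(k-2)-4N)=0$. The values $k=0$ and $k=2$ are impossible, and $k=-2$ means $\kappa=3$. The value $k=-1$ means $\kappa=8$. Then $v_0=\lambda\neq0$, and \eqref{Rec} with $k=1$ reads $\lambda F_{-1}=0$, a contradiction. So $F(0)=0$, which is equivalent to \eqref{Ser2}.

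Any series \eqref{Ser2} gives $F_1=-6u_3$ and $F_2=0$. By \eqref{Id}, $\cE'$ is then regular. This proves (a). Relation \eqref{Rec} with $k=3$ reads $(3-4N)F_3=2\lambda F_1$, which proves (b). Finally, the constant term of $M$ gives
\begin{equation}\label{MF}
M=-q^2F_1^2 .
\end{equation}
If $q\notin\mathbb Z$, then $k=1$, and $5$ is the only positive integer Fuchs index. So the series is determined by $u_3\neq0$, which \eqref{MF} fixes up to sign.
\end{proof}

The two types are almost never resonant together:
\begin{equation}\label{Dich}
\text{if $\kappa\notin\{\tfrac12,1,3,8\}$ and $J$ has an integer zero, then $\kappa>0$ and $q\notin\mathbb Z$.}
\end{equation}
Indeed, $12\kappa=j^2-5j+12$ is then an integer not less than $6$, so $1<q^2\le49$. The values $|q|=2,\ldots,7$ give $12\kappa=96,\,36,\,96/5,\,12,\,288/35,\,6$.

The case $\kappa=8$ needs one more auxiliary function.

\begin{lemma}\label{L4}
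Let $\kappa=8$ and $F\not\equiv0$, and let $u$ have poles of both types. Then some differential polynomial $W\not\equiv0$ in $u$ is entire and vanishes at all poles of the second type.
\end{lemma}

\begin{proof}
The only positive zero of $J$ is $12$. By Lemma \ref{L2}, all series of the first type coincide and are even up to index $11$. Consider
\[
W=e_0(u'F'+8u^2F)+e_1F^2+e_2F''+e_3uF+e_4F .
\]
Its principal part is the same at all poles of the first type and involves only $t^{-8},t^{-6},t^{-4},t^{-2}$. So we can choose $(e_0,\ldots,e_4)\neq0$ to remove it. Since $F\sim-252t^{-4}$, the term $t^{-8}$ gives $e_1=4e_0/3$.

At a pole of the second type, $N=3/4$ and $F=F_3t^3+\ldots$ with $F_3\neq0$. The odd part of $u$ begins with $u_5t^5$, where $u_5=F_3/8$. By \eqref{Rec}, the even part of $F$ begins with $F_{10}t^{10}$, where $693F_{10}=22F_3u_5$, that is, $F_{10}=F_3^2/252$. The terms $t^{-1}$ cancel in $u'F'+8u^2F$. Hence $W$ vanishes at this pole. Its coefficient of $t^6$ is
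\[
e_0\left(-15F_{10}+15u_5F_3+\tfrac92F_{10}+12u_5F_3+\tfrac43F_3^2\right)=\tfrac{14}{3}e_0F_3^2 .
\]
If $W\equiv0$, it follows that $e_0=e_1=0$. The leading terms at the two types of poles then give $20e_2+6e_3=0$ and $6e_2+\frac34e_3=0$. So $e_2=e_3=0$, and hence $e_4=0$, a contradiction.
\end{proof}

\section{Second--order solutions and the form of all others}\label{S4}

For $\kappa\neq1/2,1$ put
\[
G=u''-(u-U)^2 .
\]
At a pole of the second type $G\sim N(6-N)t^{-4}$. At a pole of the first type \eqref{Ser1} gives
\begin{equation}\label{G}
G=-10U_2+8U_5t^3+O(t^4).
\end{equation}

If $F\equiv0$, then \eqref{E} is a Weierstrass equation, and we obtain (I). If $G$ is constant, then $u=6\wp+U$ with $U_2=3g_2/10$ and $U_4=3g_3/14$. Relations \eqref{C4} and \eqref{C6} become (II). They are also sufficient, because $\cE$ is then a polynomial in $\wp$ without poles.

Let $\Lambda$ be the group of \emph{all} periods of $u$. It is discrete, of rank $0$, $1$ or $2$. Two poles have the same Laurent series if and only if they are congruent modulo $\Lambda$. From now on $\wp$ is the Weierstrass function of $\Lambda$. Thus $\wp=t^{-2}$ for $\Lambda=0$, and $\wp=(\pi/\omega)^2(\sin^{-2}(\pi t/\omega)-1/3)$ for $\Lambda=\omega\mathbb Z$.

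\begin{proposition}\label{P}
Suppose that $u$ is not of the form {\rm (I)} or {\rm (II)}. Then $\kappa\notin\{1/2,1,3,8\}$, $F\not\equiv0$, $G$ is not constant, and
\begin{equation}\label{Form}
u=c+6\sum_{i=1}^{n_1}\wp(t-p_i)+N\sum_{i=1}^{n_2}\wp(t-a_i),\qquad n_1,n_2\geq1,
\end{equation}
where the poles $p_i$, $a_i$ are distinct modulo $\Lambda$.
\end{proposition}

\begin{proof}
Let $\cN_1$ and $\cN_2$ be the counting functions of the poles of the two types, without multiplicity. By Lemma \ref{L1}, $T(r,u)=2\cN_1+2\cN_2+S(r)$.

The function $F\not\equiv0$ vanishes at the poles of the second type, so $\cN_2\le4\cN_1+S(r)$. Hence there are poles of the first type, and $\kappa\neq1/2,1$. The function $G'\not\equiv0$ vanishes at these poles by \eqref{G}, so $\cN_1\le5\cN_2+S(r)$. Therefore
\begin{equation}\label{Tr}
T(r,u)\le12\,\cN_i+S(r),\qquad i=1,2,
\end{equation}
and both types occur. If $\kappa=8$, Lemmas \ref{L1} and \ref{L4} give $\cN_2=S(r)$, contrary to \eqref{Tr}. So $\kappa\neq8$.

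By \eqref{Dich} and Lemmas \ref{L2}(b) and \ref{L3}(c), one of the types has at most two Laurent series. Its poles fill at most two cosets of $\Lambda$. We now follow \cite{Er}. If $\Lambda$ has rank $2$, then $u$ is elliptic. If $\Lambda=0$, then \eqref{Tr} gives $\liminf T(r,u)/\log r<\infty$, so $u$ is rational and finite at infinity.

If $\Lambda=\omega\mathbb Z$, then $\liminf T(r,u)/r<\infty$. Write $u=\rho(e^{2\pi it/\omega})$. The growth bound shows that $\rho$ takes each value finitely many times in $\mathbb C\setminus\{0\}$. By Picard's theorem $\rho$ is rational. It is finite at $0$ and $\infty$, since otherwise nothing cancels the cubic term in \eqref{E}.

In all cases, subtracting the two sums in \eqref{Form} from $u$ leaves a bounded entire function.
\end{proof}

In sections \ref{S5} and \ref{S6} we assume that $u$ is as in Proposition \ref{P}. We regard differential polynomials in $u$ as rational functions on the compactification of $\mathbb C/\Lambda$, which is a torus or a sphere. They are finite at the added points. So each of them that is not identically zero has, modulo $\Lambda$, at most as many zeros as poles.

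\section{Sixth--order solutions}\label{S5}

In this section we suppose that \emph{$u$ is even about each pole of the first type}. Put one such pole at $t=0$. Then $u$ is even, and $2p_i\in\Lambda$ for all $i$. The even function $F$ cannot have a simple zero at a point $p$ with $2p\in\Lambda$.

\begin{lemma}\label{L5}
We have $n_1=1$ and $n_2=2$.
\end{lemma}

\begin{proof}
Suppose that $n_1\geq2$. Then there are different series of the first type, so $J$ has an integer zero. By \eqref{Dich} and Lemma \ref{L3}(c), $N>0$ and the poles of the second type are $\pm a$, with $2a\notin\Lambda$. The constant term of \eqref{Form} at $p_i$ must be $U$:
\begin{equation}\label{Const}
6\sum_{k\neq i}\wp(p_i-p_k)+2N\wp(a+p_i)+c=U .
\end{equation}

If $n_1=2$ or $n_1=4$, the $p_i$ form a subgroup of $\mathbb C/\Lambda$, and the sum in \eqref{Const} does not depend on $i$. So $\wp(a+p)=\wp(a)$ for a non--zero element $p$ of this subgroup, that is, $a+p\equiv-a$. Then $p$ is a period of \eqref{Form}, contrary to the definition of $\Lambda$.

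If $n_1=3$, move the origin to the fourth point $p$ with $2p\in\Lambda$. The $p_i$ become the three half--periods. Put $e_i=\wp(p_i)$, and let $A$ be the value of $\wp$ at the poles of the second type. The sum in \eqref{Const} is $-e_i$, and $\wp(a+p_i)=e_i+(3e_i^2-g_2/4)/(A-e_i)$. So the three distinct numbers $e_i$ are roots of
\[
\left((2N-6)e+c-U\right)(A-e)+2N\left(3e^2-g_2/4\right).
\]
This is a quadratic polynomial in $e$ with leading coefficient $4N+6\neq0$, a contradiction. Hence $n_1=1$.

Now $F$ has a single pole, of order four. Zeros of order three or four at a pole of the second type would require $\kappa=8$ or $\kappa=3$. So every $a_i$ is a simple zero of $F$. These zeros come in pairs $\pm a_i$, and $n_2$ is $2$ or $4$. If $n_2=4$, they are all the zeros of $F$. By Lemma \ref{L3}(b), $F''/F$ takes the same finite value at these four points. But its only pole is the double pole at $t=0$, so this is impossible.
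\end{proof}

Thus $u=6\wp(t)+N(\wp(t-a)+\wp(t+a))+c$. Put
\[
A=\wp(a),\quad B=\wp'(a)\neq0,\quad C=\wp''(a),\quad D=\wp(2a)-A,\quad s=C/B .
\]
The duplication formulae are $s^2=4(D+3A)$ and $\wp'(2a)=-B-sD$. Also $g_2=12A^2-2C$.

We compare the expansion at $t=a$ with \eqref{Ser2}. The terms of degree $0$, $1$ and $2$ give
\begin{equation}\label{AtA}
\begin{gathered}
c=-6A-N(A+D),\qquad (\kappa-1)B=sD,\\
\gamma=(30+4N)C+30N(A+D)^2-24NA^2 .
\end{gathered}
\end{equation}
In particular, $D\neq0$ and $C=4D(D+3A)/(\kappa-1)$. At $t=0$ we find
\begin{equation}\label{At0}
U=N\left((1-\kappa)A-D\right),\qquad U_2=\tfrac3{10}g_2+NC .
\end{equation}
The right side of \eqref{C4} equals $\kappa(1+3\kappa)U^2/(1-\kappa)$. After substituting \eqref{AtA} and \eqref{At0}, the left side of \eqref{C4} minus the right side is
\[
\frac{72(\kappa-3)}{\kappa(1-\kappa)}\,D\,\bigl(6(1-\kappa)A-(\kappa-2)D\bigr).
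\]
As $\kappa\neq3$, there is $d\neq0$ such that
\[
A=(\kappa-2)d,\quad D=6(1-\kappa)d,\quad C=72\kappa d^2,\quad B^2=-432\kappa d^3 .
\]
These values give $g_2$, $g_3=4A^3-g_2A-B^2$, $\nu$ and $\gamma$ as in (III). The formula for $u$ follows from
\[
\wp(t-a)+\wp(t+a)=2A+\frac{C}{\wp-A}+\frac{B^2}{(\wp-A)^2}.
\]
It shows that $U_2=\frac3{10}g_2+432d^2$ and $U_4=\frac3{14}g_3+432(\kappa-8)d^3$. Then \eqref{C6} gives the stated value of $h$.

Conversely, for $d\neq0$ the point $(A,B)$ is a non--singular point of the Weierstrass cubic. So it corresponds to some $a$, and all the above relations hold. By the converse parts of Lemmas \ref{L2} and \ref{L3}, $\cE$ has no poles and equals $h$. Finally,
\[
g_2^3-27g_3^2=186624\,\kappa\,(2\kappa^3-44\kappa^2+25\kappa-8)\,d^6,
\]
so (III) degenerates exactly when $\sigma^3+44\sigma^2+50\sigma+32=0$.

\section{Eighth--order solutions}\label{S6}

It remains to suppose that \emph{$u$ is not even about some pole $p$ of the first type}. By Lemma \ref{L2}, the first odd term of the series at $p$ has an index $j\geq7$ with $J(j)=0$. Hence $\kappa\geq13/6$. By \eqref{Dich} and Lemma \ref{L3}(c), $n_2\le2$ and the zeros of $F$ at the $a_i$ are simple.

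Since $\kappa\neq2/3$, relation \eqref{C4} shows that $U_2$ is the same at all the $p_i$. By \eqref{G}, $G+10U_2$ has a zero of order at least three at each of them. Therefore
\[
3n_1\le4n_2 .
\]
If $n_2=1$, then $n_1=1$. The vanishing of the linear term in \eqref{Ser1} gives $\wp'(p-a_1)=0$, so $u$ is even about $p$, a contradiction. Hence $n_2=2$ and $n_1\le2$. By Lemma \ref{L3}(c), $u(a_1+t)=u(a_2-t)$. After a translation, $u$ is even and its poles of the second type are $\pm a$. As $2p\notin\Lambda$, the poles of the first type are $\pm p$.

Let $z$ be the multiple of $(\wp(t)-\wp(p))/(\wp(t)-\wp(a))$ with residue $1$ at $t=a$. Then
\begin{equation}\label{Z}
z'^2=z^4+r_3z^3+r_2z^2+r_1z+r_0,\qquad r_0\neq0 .
\end{equation}
With $r_4=1$, second derivatives are computed by the rule
\begin{equation}\label{Rule}
(z^k)''=\sum_{i=0}^4k\left(k-1+\tfrac i2\right)r_iz^{k-2+i}.
\end{equation}
The functions
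\begin{equation}\label{PQ}
P=z^2+\tfrac12r_3z,\qquad Q=r_0z^{-2}+\tfrac12r_1z^{-1}
\end{equation}
have principal parts $(t\mp a)^{-2}$ and $(t\mp p)^{-2}$ respectively. So $u=NP+6Q+c$, with a new constant $c$. By \eqref{Rule},
\[
\begin{aligned}
P''-6P^2&=\left(4r_2-\tfrac34r_3^2\right)z^2+\left(3r_1+\tfrac12r_2r_3\right)z+2r_0+\tfrac14r_1r_3,\\
Q''-6Q^2&=\left(4r_0r_2-\tfrac34r_1^2\right)z^{-2}+\left(3r_0r_3+\tfrac12r_1r_2\right)z^{-1}+2r_0+\tfrac14r_1r_3,\\
PQ&=\tfrac12r_1z+r_0+\tfrac14r_1r_3+\tfrac12r_0r_3z^{-1}.
\end{aligned}
\]
The function $F$ vanishes at $z=\infty$. Its coefficients of $z^2$ and $z$ give
\begin{equation}\label{A1}
c=N\left(\tfrac13r_2-\tfrac1{16}r_3^2\right),\qquad 8(1-2\kappa)r_1=r_3(4r_2-r_3^2).
\end{equation}
The function $G+10U_2$ is divisible by $z^3$. With $\tilde c=c-U$, its coefficients of $z^{-2}$, $z^{-1}$ and $z$ give
\begin{equation}\label{A2}
\tilde c=2r_2-\frac{3r_1^2}{8r_0},\qquad (3-N)r_0r_3=r_1\left(\tilde c-\tfrac12r_2\right),\qquad -3r_1=r_3\left(\tilde c-\tfrac12r_2\right).
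\end{equation}

If $r_3=0$, then $r_1=0$ and $F$ is an even function of $z$. Its zeros at $\pm a$ would then be multiple. So $r_3\neq0$, and by scaling we may take $r_3=4$. The last two equations in \eqref{A2} give $r_1^2=16(2/\kappa-1)r_0$. The first and the last then give $r_1=8(2/\kappa-1)-2r_2$. Combining this with \eqref{A1}, we obtain
\begin{equation}\label{Rs}
r_2=\frac{4(1-\kappa)}{\kappa},\qquad r_1=\frac8\kappa,\qquad r_0=\frac{4}{\kappa(2-\kappa)} .
\end{equation}
The coefficient of $z^3$ in $G$ is $N(6-N)r_3\neq0$. By \eqref{G}, this means that $U_5\neq0$. Hence $j=7$ and $\kappa=13/6$.

Now \eqref{A1} -- \eqref{Rs} give $c=-804/169$, $U=-154/169$ and $\lambda=440/169$. Replacing $z$ by $2z$, we arrive at the function (IV) with $d=4/13$. The constants $\gamma$ and $h$ are determined by $u$, and scaling gives all $d\neq0$.

Let us verify (IV). We may take $d=1$ and use \eqref{Rule} with $(r_0,\ldots,r_4)=(-9,6,-7,26,13)$. For the stated $\lambda$ and $\gamma$ we get
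\[
\begin{aligned}
u''={}&2808z^4+5616z^3+396z^2+396z-1710\\
&-4338z^{-1}+1674z^{-2}-1944z^{-3}+2916z^{-4},\\
F={}&378\left(14z^{-1}-7z^{-2}+6z^{-3}-9z^{-4}\right),\\
F''={}&378\left(-176z^{-1}+88z^{-2}-4116z^{-3}+1764z^{-4}-1620z^{-5}+1620z^{-6}\right).
\end{aligned}
\]
Both $\frac{d}{dz}F''$ and $4(u+\lambda)\frac{dF}{dz}+2F\frac{du}{dz}$ are equal to
\[
378\left(176z^{-2}-176z^{-3}+12348z^{-4}-7056z^{-5}+8100z^{-6}-9720z^{-7}\right).
\]
So $\cE$ is constant by \eqref{Id}. At $z=1$ we have $u=267/13$, $u'^2=29\cdot198^2$, $F=1512$ and $F''=-922320$. Hence $\cE=-19009194/169$.

The quartic in (IV) is real, and its invariant $12r_0r_4-3r_1r_3+r_2^2=-1823$ is negative. So its discriminant is not zero, and $z$ is elliptic of order two. The series of $u$ at the two poles of $z$ have opposite non--zero coefficients $F_1$. Therefore $u$ has no periods other than those of $z$, and its order is eight. This completes the proof of Theorem \ref{T1}.

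In the original variables the new solution has $\sigma=-13/3$ and
\begin{equation}\label{Orig}
\begin{gathered}
y=-\frac{\alpha_1}{2}-\frac d2\left(36z^2+36z-7+\frac{18}z-\frac{54}{z^2}\right),\\
\alpha_2^2=-29363\,d^2,\qquad \alpha_1=\frac{3\alpha_2-110d}{13},\qquad H=\frac{3\alpha_2^3-9504597d^3}{676}.
\end{gathered}
\end{equation}
If $\alpha_1$ and $\alpha_2$ were both real, then $d$ would be real and $\alpha_2^2<0$. So (IV) does not occur for real $\alpha_1,\alpha_2$.

\section{Eighth--order solutions with non--zero residues}\label{S7}

We now prove Theorem \ref{T2}. Put $u=\beta f$ and $\varphi=f''-6f^2$. For $\lambda=h=0$ equation \eqref{E} becomes
\begin{equation}\label{fEq}
\varphi''-k_1f\varphi+k_2(f'^2-4f^3)=2\gamma f .
\end{equation}
Here $(k_1,k_2)=(20,10)$ for $\kappa=2/3$, and $(k_1,k_2)=(15,15/4)$ for $\kappa=8/5$.

Let $\xi=z-b/(4z)$ and $\eta=z+b/(4z)$. Then
\[
\eta^2=\xi^2+b,\qquad \xi'^2=\eta^3(\xi+\theta),\qquad f=\eta(\xi+1).
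\]
For a polynomial $g(\xi)$ we have $g''=\eta Lg$, where
\[
Lg=(\xi^2+b)(\xi+\theta)g_{\xi\xi}+\tfrac12(4\xi^2+3\theta\xi+b)g_\xi .
\]
From $f'^2=\eta(\xi+\theta)(2\xi^2+\xi+b)^2$ we find $f'^2-4f^3=\eta K$ and
\[
\begin{aligned}
\varphi={}&5(\theta-2)\xi^3+\tfrac32(\theta-4)\xi^2+\tfrac32(3\theta-7)b\xi+(\theta-6)b+\tfrac12b^2,\\
K={}&4(\theta-2)\xi^4+(4\theta-11)\xi^3+\left(\theta-4+(4\theta-10)b\right)\xi^2\\
&+(b+2\theta-12)b\xi+(\theta b-4)b .
\end{aligned}
\]
So \eqref{fEq} is the polynomial identity
\[
\sum_{i=0}^4Y_i\xi^i:=L\varphi-k_1(\xi+1)\varphi+k_2K=2\gamma(\xi+1).
\]
In both cases $Y_4=0$. Let $\chi(\theta)$ be the quadratic polynomial in the table of Theorem \ref{T2}. The remaining coefficients are as follows, where the last column is computed after substituting the tabulated $b$:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
\kappa&Y_3&Y_2&Y_0-Y_1\\ \hline
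\frac23&\frac32\chi&\frac72(\theta-4)\left(\frac57(3\theta-8)-b\right)&-\frac3{14}b\chi\\
\frac85&\frac{21}4\chi&6(\theta-4)\left(\frac58(2\theta-5)-b\right)&-\frac{21}8b\chi
\end{array}
\]
All these entries vanish. Reducing $Y_0/(2b)$ modulo $\chi$ gives the tabulated value of $\gamma/b$. Thus \eqref{Lem} is a solution.

The roots $\theta$ are not real. Hence $b$, $\gamma$ and $\theta^2+b$ are not zero, the last being $(199\theta-316)/35$ or $(186\theta-249)/40$. So the quartic for $z$ has simple roots. In the notation \eqref{PQ} we have $f=P+Q+(1-\theta/2)\eta$. The residues of $f$ at its four poles are therefore $\pm(1-\theta/2)$ and $\pm i(1-\theta/2)$. They are non--zero and distinct, so $u$ has order eight.

Scaling gives any $\gamma\neq0$. So equation \eqref{Y} with $\sigma=-4/3$ or $\sigma=-16/5$ has an elliptic solution of order eight whenever
\[
\alpha_2\neq0,\qquad \alpha_1=-\frac{\alpha_2}{\sigma},\qquad H=\frac{\alpha_2^3}{12\sigma^2}.
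\]

It remains to deform this solution. Let $z$ satisfy \eqref{Z} and put
\[
u=\beta(P+Q)+b_+z+b_-z^{-1}+c .
\]
By \eqref{Rule}, $\cE$, $F$ and $M$ are Laurent polynomials in $z$. Their coefficients are polynomials in the nine parameters $r_0,\ldots,r_3,b_+,b_-,c,\lambda,\gamma$. Since $j=1$ is a Fuchs index, the poles of $\cE$ have order at most four. Write $\cE=\sum_{|k|\le4}E_kz^k$ and $F=\sum\Phi_kz^k$. By \eqref{Id}, $dM/dz=2F\,d\cE/dz$. The residue of this expression at $z=0$ vanishes, so
\[
\sum_kkE_k\Phi_{-k}=0 .
\]
Consequently, where $\Phi_1\neq0$, the seven equations $E_{\pm4}=E_{\pm3}=E_{\pm2}=E_1=0$ imply $E_{-1}=0$. They then define a solution of \eqref{E} with $h=E_0$.

At \eqref{Lem} we have $\Phi_1=\frac32b(3\theta-8)$ for $\kappa=2/3$, and $\Phi_1=\frac{45}{16}b(\theta-4)$ for $\kappa=8/5$. Both values are non--zero. So near this point the solutions form an algebraic set of dimension at least $9-7=2$. All nearby solutions have four distinct non--zero residues, and hence order eight.

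Up to translation, $u$ determines $z$ up to finitely many choices, and then it determines $r_i$, $b_\pm$ and $c$. It also determines $\lambda$ and $\gamma$. Indeed, these enter $\cE$ through $-4\lambda(u''-\kappa u^2)-2\gamma u$ and a constant, and $u''-\kappa u^2$ has a pole of order at least three. Hence each class under translations and scalings lies on finitely many curves in the parameter space. A set of dimension two is not covered by countably many curves. Theorem \ref{T2} is proved.

\section{Conclusion}

For non--integrable parameters with $\sigma\neq-4/3,-16/5$ we have found all meromorphic solutions of equation \eqref{Y}. The elliptic ones have order two, six or eight, and order eight occurs only in the case \eqref{Orig}. The simply periodic and rational solutions are the degenerations of (I), (II) and (III). For real $\alpha_1,\alpha_2$ the families known from \cite{DK} are therefore all that exist.

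By \eqref{MF}, solutions (III) and (IV) have $\mu\neq0$ unless $q=0$, that is, unless $\sigma=48$. Hence for the system with $\mu=0$ and $\sigma\neq48$, under the hypotheses of Theorem \ref{T1}, every non--constant meromorphic $y(t)$ is of the form (I) or (II). This includes the classical model $\sigma=1$.

For $\sigma=-4/3$ and $\sigma=-16/5$, solutions with non--zero residues exist in order four \cite{Tim,VT,DK} and, as we have shown, in order eight. We have not classified them, and we do not know their largest order.

\end{document}
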